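# A switching proof of the König–Tóbiás theorem on Gibbsian message routeing

Claude

*Autonomous unpublished manuscript*

**Abstract.** König and Tóbiás found the limiting free energy of a Gibbsian model of routeing in dense multihop networks. They also proved a joint large deviation principle for the message paths and the relay loads. We give a short proof of both results. A measure-preserving involution exchanges the relays of the network with nearby points of an independent Poisson sample, which reduces the problem to three sums of independent variables. The unbounded congestion penalty is handled by erasing overloaded relays. The proof needs no growth condition on this penalty and no density for the distribution of users.

## 1. The theorem

### 1.1 The model

Write $\mathcal M(X)$ for the finite Borel measures on $X$ with the weak topology, and $\langle\rho,g\rangle=\int g\,d\rho$. Let $W$ be a compact metric space and let $\mu\in\mathcal M(W)$ have mass $a>0$. For each $\lambda>0$ we are given users $x_1,\dots,x_N\in W$, depending on $\lambda$, such that
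$$L_\lambda:=\frac1\lambda\sum_{i=1}^N\delta_{x_i}\longrightarrow\mu\qquad(\lambda\to\infty).\tag{1}$$
Thus $N/\lambda\to a$. We always take $\lambda$ so large that $1\le N\le(a+1)\lambda$.

Fix a maximal number of hops $K\ge1$. A *configuration* $s=(s^1,\dots,s^N)$ gives each user $i$ a word $s^i=(j_1,\dots,j_{k-1})$ in the alphabet $[N]=\{1,\dots,N\}$, where $1\le k\le K$. The letters are the relays through which user $i$ sends a message to a base station. The *path* of this message is
$$\omega_i(s)=(x_i,x_{j_1},\dots,x_{j_{k-1}})\in E:=W\sqcup W^2\sqcup\dots\sqcup W^K .$$
The *load* $m_j(s)$ is the number of occurrences of the letter $j$ in $s$. Put $|s|=\sum_jm_j(s)$.

Let $f:\mathcal M(W)\times E\to\mathbb R$ be continuous, let $\eta:\mathbb N_0\to\mathbb R$ be bounded below, and let $\gamma,\beta\ge0$. The *Gibbs measure* gives $s$ the probability $w(s)/Z_\lambda$, where
$$w(s)=N^{-|s|}\exp\Big(-\gamma\sum_if(L_\lambda,\omega_i(s))-\beta\sum_i\eta(m_i(s))\Big),\qquad Z_\lambda=\sum_sw(s).$$

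The empirical measures of paths and of loads are
$$R(s)=\frac1\lambda\sum_i\delta_{\omega_i(s)},\qquad P(s)=\frac1\lambda\sum_i\delta_{(x_i,m_i(s))}.$$
We identify a measure $\nu$ on $E$ with its restrictions $\nu_k$ to $W^k$, and a measure $\xi$ on $W\times\mathbb N_0$ with the sequence $\xi_m=\xi(\cdot\times\{m\})$. Then $\Psi_\lambda(s)=(R(s),P(s))$ lies in
$$\mathcal A=\mathcal M(E)\times\mathcal M(W)^{\mathbb N_0},$$
which carries the product topology.

### 1.2 Statement

Let $\pi_0\nu_k,\dots,\pi_{k-1}\nu_k$ be the marginals of $\nu_k$, and put $M_\nu=\sum_k\sum_{l=1}^{k-1}\pi_l\nu_k$. Call $\Psi=(\nu,\xi)\in\mathcal A$ *admissible* if
$$\sum_k\pi_0\nu_k=\mu,\qquad\sum_m\xi_m=\mu,\qquad\sum_mm\,\xi_m=M_\nu .$$
The relative entropy of finite measures is $\mathcal H(\rho|\zeta)=\int(u\log u-u+1)\,d\zeta$ if $u=d\rho/d\zeta$ exists, and $\infty$ otherwise. Let $(c_m)$ be the Poisson distribution with mean $1/(ea)$. For admissible $\Psi$ define
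$$I(\Psi)=\sum_{k=1}^K\mathcal H\big(\nu_k\,\big|\,\mu\otimes M_\nu^{\otimes(k-1)}\big)+\sum_{m\ge0}\mathcal H(\xi_m|c_m\mu)+a\Big(1-\sum_{k=1}^KM_\nu(W)^{k-1}\Big)-\frac1e,$$
$$S(\Psi)=\langle\nu,f(\mu,\cdot)\rangle,\qquad C(\Psi)=\sum_{m\ge0}\eta(m)\,\xi_m(W),\qquad F=I+\gamma S+\beta C,$$
with $0\cdot\infty=0$. For other $\Psi$ put $I(\Psi)=F(\Psi)=\infty$.

**Theorem.** *The function $F$ has compact sublevel sets and a finite minimum, and the following hold.*

1. $\displaystyle\lim_{\lambda\to\infty}\frac1\lambda\log Z_\lambda=-\min F$.
2. *Under the Gibbs measure, $\Psi_\lambda$ satisfies the large deviation principle (LDP) on $\mathcal A$ with speed $\lambda$ and rate function $F-\min F$. For $\gamma=\beta=0$ this rate function is $I+a\log K$.*
3. *For every neighbourhood $U$ of the set of minimizers of $F$, the Gibbs probability of $\{\Psi_\lambda\notin U\}$ tends to zero exponentially fast.*

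### 1.3 Previous work and what is new

König and Tóbiás [KT] take $W\subset\mathbb R^d$, an absolutely continuous $\mu$, and $\eta(m)/m\to\infty$. Their users form a Poisson process of intensity $\lambda\mu$, for which (1) holds almost surely. They remark that only (1) is needed of the users. They prove:

- part 1 for $\gamma,\beta>0$ (their Theorem 1.2);
- part 2 for $\gamma=\beta=0$ (their Theorem 1.4(i));
- convergence to the minimizers for $\gamma,\beta>0$ (their Theorem 1.4(ii)).

The theorem above therefore contains both of their main theorems. Their $k_{\max},\mu_m,\mathrm M$ are our $K,\xi_m,C$. We do not revisit their separate Euler–Lagrange description of the minimizers for $\beta>0$.

Their proof [KT, §§2–3] is the only one I know of. It discretizes space, counts exactly the configurations with given discretized empirical measures, and applies Stirling's formula. It must also construct integer approximations satisfying all three constraints, show that the number of types is subexponential, and pass to the limit in the discretized entropies.

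**The main contribution here is a proof without any of these steps.** The only large deviation theorem it imports is the Gärtner–Ellis theorem in $\mathbb R^n$, applied to sums of independent variables. The dependence between paths and loads is removed by one involution (Lemma 2). A partition of $W$ appears only there, to decide which letters to exchange. No result of [KT] is used.

The same proof gives the weaker hypotheses stated above, the compactness of the sublevel sets of $I$, and the LDP under the Gibbs measure. It also shows that the loads converge when $\beta=0$, which was left open in [KT, §1.6]; see Section 6.

Several ideas have precedents.

- Comparing bin occupancies with independent Poisson variables is classical. LDPs for occupancies without paths are in [BGL, DNW].
- Trashorras [T] replaced the discretization of Adams and König [AK], in a problem on random permutations, by a coupling with independent samples. This is the closest precedent in spirit.
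- Switching is a standard technique for random graphs [MW]. Differences of entropies like (7) below occur in rate functions for sparse random graphs [RY].
- Altering a small fraction of a configuration, as in Section 5, is a familiar device for Gibbs measures; see, for example, [HP].

## 2. Standard tools

### Metrics

On $\mathcal M(W)$ and $\mathcal M(E)$ we use $d(\rho,\rho')=\sup_g|\langle\rho-\rho',g\rangle|$. The supremum is over functions with $|g|\le1$ that are 1-Lipschitz on each $W^k$ for the maximum metric. On $\mathcal M(W)^{\mathbb N_0}$ we use $\sum_m2^{-m}\min\{1,d(\xi_m,\xi'_m)\}$. Finite products carry the maximum metric. These metrics induce the topologies above. Open balls are written $B(y,r)$.

Consider an empirical measure with atoms of mass $1/\lambda$. Changing $n$ atoms arbitrarily moves it by at most $2n/\lambda$. Moving each atom by at most $\varepsilon$ moves it by at most $\varepsilon$ times its total mass.

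### Costs

Finite measures $Q_\lambda$ on a metric space have *cost* $c\in(-\infty,\infty]$ at $y$ if
$$\lim_{r\downarrow0}\liminf_{\lambda\to\infty}\frac1\lambda\log Q_\lambda(B(y,r))=\lim_{r\downarrow0}\limsup_{\lambda\to\infty}\frac1\lambda\log Q_\lambda(B(y,r))=-c .$$
The cost of a family of random variables is the cost of their laws. We use three facts.

**(A) Pairs.** Costs of independent variables add. Conversely, if an independent pair has cost $c$ and one component has *finite* cost $c'$, then the other has cost $c-c'$. Even without independence, a pair costs at least as much as either component, and it has infinite cost if one component does. These statements hold because a ball in a product is a product of balls.

**(B) From costs to the LDP.** Suppose all $Q_\lambda$ are carried by one compact set and have a cost $c(y)$ at every $y$. Then $c$ has compact sublevel sets, and for open $U$ and closed $V$,
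$$\liminf\frac1\lambda\log Q_\lambda(U)\ge-\inf_Uc,\qquad\limsup\frac1\lambda\log Q_\lambda(V)\le-\inf_Vc .$$
Indeed, the definition makes $c$ lower semicontinuous, and infinite off the compact set. The lower bound is immediate. The upper bound follows by covering the intersection of $V$ with the compact set by finitely many small balls; compare [DZ, Theorem 4.1.11].

**(C) Gärtner–Ellis.** Let $Y_\lambda$ be random elements of one of our spaces of measures, or of a finite product of them. A *test function* is a compactly supported continuous function, or a tuple of these. Suppose that
$$\Lambda(g)=\lim_{\lambda\to\infty}\frac1\lambda\log\mathbb E\,e^{\lambda\langle Y_\lambda,g\rangle}$$
exists and is finite for all test functions, and is differentiable on each finite-dimensional space of them. Then $Y_\lambda$ has at every $y$ the cost $\sup_g\{\langle y,g\rangle-\Lambda(g)\}$.

For random vectors in $\mathbb R^n$ this is the Gärtner–Ellis theorem [DZ, Theorem 2.3.6]. Applied to $(\langle Y_\lambda,g_j\rangle)_{j\le n}$, it gives the supremum over the span of $g_1,\dots,g_n$. The sets $\{y':\max_j|\langle y'-y,g_j\rangle|<r\}$ form a neighbourhood base at $y$, so the claim follows by taking the supremum over all finite families.

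### Entropy

Let $\rho,\zeta$ be finite measures on $X$, which is $W$, $E$ or $W\times\mathbb N_0$. The Donsker–Varadhan formula says that
$$\mathcal H(\rho|\zeta)=\sup_g\{\langle\rho,g\rangle-\langle\zeta,e^g-1\rangle\},\tag{2}$$
where $g$ may range over the test functions or over all $\rho$-integrable functions. The inequality "$\ge$" follows from $ug-e^g\le u\log u-u$. For "$\le$", take truncations of $\log(d\rho/d\zeta)$, or large multiples of the indicator of a $\zeta$-null set charged by $\rho$. Then approximate these boundedly and $(\rho+\zeta)$-almost everywhere by test functions.

We also need a conditional form. Let $\pi:X\to W$ be the first coordinate, and let $q_x$ be a probability kernel carried by $\pi^{-1}(x)$. Put
$$\zeta=\int q_x\,\mu(dx),\qquad\varphi_g(x)=\log\langle q_x,e^g\rangle .$$
If $\pi\rho=\mu$, then
$$\mathcal H(\rho|\zeta)=\sup_g\{\langle\rho,g\rangle-\langle\mu,\varphi_g\rangle\}.\tag{3}$$
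Here $g$ ranges over any class that contains the test functions and consists of $\rho$-integrable functions with $\varphi_g$ bounded. The inequality "$\le$" follows from (2) and $\log z\le z-1$. For "$\ge$", insert $g-\varphi_g\circ\pi$ into (2).

Finally, put $H(\rho|\zeta)=\mathcal H(\rho|\zeta)+\rho(X)-\zeta(X)$. This equals $\int\log(d\rho/d\zeta)\,d\rho$ when the density exists. By the chain rule for densities, if $0\le v\in L^1(\zeta)$ and $\log v\in L^1(\rho)$, then
$$H(\rho|\zeta)=H(\rho|v\zeta)+\langle\rho,\log v\rangle\qquad\text{in }(-\infty,\infty].\tag{4}$$

## 3. Three sums of independent variables

From now on $s$ is random with law $\mathbb P(s)=K^{-N}N^{-|s|}$. That is, each user independently chooses a uniform $k\in[K]$ and then $k-1$ independent uniform letters.

Let $t$ be a single word, independent of $s$, with Poisson$(N)$ length and independent uniform letters in $[N]$. Its letter counts $m_i(t)$ are independent Poisson$(1)$ variables. Put
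$$P(t)=\frac1\lambda\sum_i\delta_{(x_i,m_i(t))},\qquad M(t)=\frac1\lambda\sum_im_i(t)\,\delta_{x_i}.$$
Define two reference measures, each of total mass $a$, by
$$\nu^0_k=K^{-1}\mu\otimes(\mu/a)^{\otimes(k-1)},\qquad\xi^0_m=p_m\mu,\quad\text{where }p_m=e^{-1}/m!.$$

**Lemma 1.**

(a) *$R(s)$ has cost $J(\nu)$ at $\nu$, where $J(\nu)=\mathcal H(\nu|\nu^0)$ if $\sum_k\pi_0\nu_k=\mu$, and $J(\nu)=\infty$ otherwise.*

(b) *$M(t)$ has cost $\mathcal H(M|\mu)$ at $M$.*

(c) *$(P(t),M(t))$ has cost $G(\xi,M)$ at $(\xi,M)$, where $G(\xi,M)=\mathcal H(\xi|\xi^0)$ if $\sum_m\xi_m=\mu$ and $\sum_mm\xi_m=M$, and $G(\xi,M)=\infty$ otherwise.*

*Proof.* We apply (C). In each case the differentiability of $\Lambda$ follows by dominated convergence.

(a) Let $q_x=K^{-1}\sum_k\delta_x\otimes(\mu/a)^{\otimes(k-1)}$. Define $q^\lambda_x$ in the same way, with $\lambda L_\lambda/N$ in place of $\mu/a$. By independence,
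$$\frac1\lambda\log\mathbb E\,e^{\lambda\langle R(s),g\rangle}=\int\log\langle q^\lambda_x,e^g\rangle\,L_\lambda(dx).$$
The integrands converge pointwise to $\varphi_g$ by (1). They are equicontinuous because $g$ is uniformly continuous, so they converge uniformly. Hence $\Lambda(g)=\langle\mu,\varphi_g\rangle$. If $\pi\nu=\mu$, apply (3). Otherwise the functions $g=h\circ\pi$ show that the cost is at least $\sup_h\langle\pi\nu-\mu,h\rangle=\infty$.

(b) Here $\Lambda(h)=\lim\langle L_\lambda,e^h-1\rangle=\langle\mu,e^h-1\rangle$. Apply (2).

(c) For test functions $g$ on $W\times\mathbb N_0$ and $h$ on $W$, independence and (1) give
$$\Lambda(g,h)=\int\log\sum_mp_m\,e^{g(x,m)+mh(x)}\,\mu(dx).$$
If both constraints hold, then $\langle\xi,g\rangle+\langle M,h\rangle=\langle\xi,g+mh\rangle$. Formula (3) with $q_x=\delta_x\otimes p$ then gives the cost $\mathcal H(\xi|\xi^0)$.

Conversely, suppose the cost is finite. For continuous $u,h$ on $W$ take $g_n(x,m)=(u(x)-mh(x))\mathbf 1_{m\le n}$. Then $\Lambda(g_n,h)\to\langle\mu,u\rangle$, so the cost is at least the limit superior of
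$$\Big\langle\sum_{m\le n}\xi_m-\mu,\;u\Big\rangle+\Big\langle M-\sum_{m\le n}m\xi_m,\;h\Big\rangle .$$
We may multiply $(u,h)$ by any real number, so this expression must tend to $0$ for all $u,h$. This gives both constraints. ∎

## 4. Switching

The loads $P(s)$ depend on the paths $R(s)$. The next lemma lets us replace them by the independent loads $P(t)$.

**Lemma 2.** *For every $(\nu,\xi)\in\mathcal A$, the triples*
$$Y=(R(s),P(s),M(t))\qquad\text{and}\qquad Y^*=(R(s),P(t),M(t))$$
*have the same cost at $y=(\nu,\xi,M_\nu)$, namely $J(\nu)+G(\xi,M_\nu)$.*

*Proof.* The triple $Y^*$ has this cost by Lemma 1 and (A).

Fix $\varepsilon\in(0,1)$. Partition $W$ into finitely many Borel cells of diameter at most $\varepsilon$ with $M_\nu$-null boundaries. To do so, cover $W$ by small balls with null boundaries and take successive differences. Say that the letter $j$ lies in the cell containing $x_j$. Read the letters of $s$ in the order $s^1,s^2,\dots,s^N$, and define $(s,t)\mapsto(s',t')$ by the following rule.

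> For each cell and each $n$, exchange the $n$-th letter of $s$ lying in that cell with the $n$-th letter of $t$ lying in that cell, whenever both exist.

Every position keeps its cell, so the map is an involution. Every word keeps its length, and the probability of $(s,t)$ depends only on these lengths. Hence $(s',t')$ has the same law as $(s,t)$.

The number of positions in $s$ and $t$ that have no partner is $\lambda D$, where
$$D=\sum_{\text{cells }\Delta}\big|M_{R(s)}(\Delta)-M(t)(\Delta)\big| .$$
If the letter $i$ occupies none of these positions, then $m_i(s')=m_i(t)$ and $m_i(t')=m_i(s)$. Also, each exchange moves a point by at most $\varepsilon$. Therefore
$$\begin{aligned}d(P(s'),P(t))&\le2D,&\qquad d(R(s'),R(s))&\le\varepsilon(a+1),\\ d(P(t'),P(s))&\le2D,&\qquad d(M(t'),M(t))&\le\varepsilon\,M(t)(W).\end{aligned}$$

The map $\nu'\mapsto M_{\nu'}$ is continuous, and the cells have $M_\nu$-null boundaries. By the portmanteau theorem there is an $r\in(0,\varepsilon)$, independent of $\lambda$, such that
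$$d(R(s),\nu)<r\ \text{ and }\ d(M(t),M_\nu)<r\quad\Longrightarrow\quad D<\varepsilon\ \text{ and }\ M(t)(W)\le M_\nu(W)+1 .$$

Put $\kappa=a+M_\nu(W)+3$. The estimates above show that $Y(s,t)\in B(y,r)$ implies $Y^*(s',t')\in B(y,\kappa\varepsilon)$. They show the same with $Y$ and $Y^*$ interchanged. Thus, for every $\lambda$,
$$\mathbb P(Y\in B(y,r))\le\mathbb P(Y^*\in B(y,\kappa\varepsilon)),\qquad\mathbb P(Y^*\in B(y,r))\le\mathbb P(Y\in B(y,\kappa\varepsilon)).$$
Since $\varepsilon$ was arbitrary, the lemma follows. ∎

**Proposition 3.** *Under $\mathbb P$, the variable $\Psi_\lambda(s)$ has cost $I(\Psi)+a\log K$ at every $\Psi\in\mathcal A$.*

*Proof.* Write $\Psi=(\nu,\xi)$, $M=M_\nu$ and $b=M(W)$. We have $\log(c_m/p_m)=1-\frac1{ea}-m(1+\log a)$. So for admissible $\Psi$, formula (4) gives
$$G(\xi,M)=\sum_m\mathcal H(\xi_m|c_m\mu)+a-\frac1e-b(1+\log a).\tag{5}$$

*Case 1: $\mathcal H(M|\mu)=\infty$.* Then $J(\nu)=\infty$. Otherwise Jensen's inequality would give each $\pi_l\nu_k$ a $\mu$-density $u$ with $u\log^+u$ integrable, and their finite sum $M$ would have one too. By (A), $\Psi_\lambda(s)$ has infinite cost at $\Psi$. Again by (A), $G(\xi,M)\ge\mathcal H(M|\mu)=\infty$. Hence $I(\Psi)=\infty$, by (5) if $\Psi$ is admissible and by definition if it is not.

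*Case 2: $\mathcal H(M|\mu)<\infty$.* Let $u=dM/d\mu$, so that $\log u\in L^1(M)$. For admissible $\Psi$, apply (4) to $\nu$ and $\nu^0$ with $v(y_0,\dots,y_{k-1})=K\prod_{l=1}^{k-1}\big(a\,u(y_l)\big)$. Since $v\nu^0_k=\mu\otimes M^{\otimes(k-1)}$, this gives
$$J(\nu)=\sum_k\mathcal H\big(\nu_k\big|\mu\otimes M^{\otimes(k-1)}\big)+a\Big(1-\sum_kb^{k-1}\Big)+a\log K+b\log a+H(M|\mu).\tag{6}$$

Now $Y=(\Psi_\lambda(s),M(t))$ is an independent pair whose second component has finite cost. By Lemma 2 and (A), $\Psi_\lambda(s)$ has at $\Psi$ the cost
$$J(\nu)+G(\xi,M)-\mathcal H(M|\mu).\tag{7}$$
This is infinite unless $\Psi$ is admissible. For admissible $\Psi$, add (5) and (6) and subtract $\mathcal H(M|\mu)=H(M|\mu)-b+a$. The result is $I(\Psi)+a\log K$. ∎

## 5. Proof of the theorem

Absorb $\gamma$ into $f$ and $\beta$ into $\eta$, so that $\gamma=\beta=1$. Adding a constant $c$ to $\eta$ multiplies $w$ by $e^{-cN}$ and adds $ca$ to $F$. We may therefore assume $\eta\ge0$.

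The formulas for $S$ and $C$ now make sense on all of $\mathcal A$. There $S$ is continuous, and $C$ is lower semicontinuous as a supremum of continuous partial sums. By continuity of $f$ and compactness of $E$, we have $f(L_\lambda,\cdot)\to f(\mu,\cdot)$ uniformly. Hence, uniformly in $s$,
$$w(s)=\mathbb P(s)\exp\big(\lambda a\log K-\lambda(S+C)(\Psi_\lambda(s))+o(\lambda)\big).\tag{8}$$

We claim that the measures $Q_\lambda=\sum_sw(s)\,\delta_{\Psi_\lambda(s)}$ have cost $F(\Psi)$ at every $\Psi=(\nu,\xi)$.

**Upper bound.** Formula (8), Proposition 3 and the lower semicontinuity of $S+C$ give
$$\lim_{r\downarrow0}\limsup_{\lambda\to\infty}\frac1\lambda\log Q_\lambda(B(\Psi,r))\le-F(\Psi).$$

**Lower bound.** We may assume $F(\Psi)<\infty$, so $\Psi$ is admissible. Fix $\varepsilon\in(0,1)$ and choose $n$ with $\sum_{m>n}m\,\xi_m(W)<\varepsilon$. Let $V$ be the set of $(\nu',\xi')\in B(\Psi,\varepsilon)$ such that
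$$M_{\nu'}(W)-\sum_{m\le n}m\,\xi'_m(W)<\varepsilon,\qquad\sum_{m\le n}\eta(m)\,\xi'_m(W)<C(\Psi)+\varepsilon .$$
This is an open neighbourhood of $\Psi$.

Given $s$ with $\Psi_\lambda(s)\in V$, erase all occurrences of every letter whose load exceeds $n$. Call the resulting configuration $\hat s$. The erased letters now have load $0$, and all other loads are unchanged. By the first inequality defining $V$, fewer than $\varepsilon\lambda$ positions are erased. So fewer than $\varepsilon\lambda$ paths change, and fewer than $\varepsilon\lambda$ loads change. Thus $\hat s$ belongs to the set of configurations
$$T=\big\{\sigma:\ \Psi_\lambda(\sigma)\in B(\Psi,3\varepsilon),\ \ C(\Psi_\lambda(\sigma))\le C(\Psi)+\varepsilon+\varepsilon\eta(0)\big\}.$$

We can recover $s$ from $\hat s$, the set of erased positions (a subset of $[N]\times[K]$), and the erased letters. For a given set of $j$ positions there are at most $N^j$ choices of letters, and each gives $\mathbb P(s)=N^{-j}\,\mathbb P(\hat s)$. Hence
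$$\mathbb P(\Psi_\lambda\in V)\le\mathbb P(T)\sum_{j\le\varepsilon\lambda}\binom{KN}j\le\mathbb P(T)\,\varepsilon^{-\varepsilon\lambda}(1+\varepsilon)^{KN},$$
where the last step is the binomial theorem.

By Proposition 3, the left side is at least $\exp(-\lambda(I(\Psi)+a\log K)-o(\lambda))$. Summing (8) over $T$, we obtain for $r>3\varepsilon$
$$\liminf_{\lambda\to\infty}\frac1\lambda\log Q_\lambda(B(\Psi,r))\ge-I(\Psi)-\sup_{B(\Psi,3\varepsilon)}S-C(\Psi)-\varepsilon\Big(1+\eta(0)+Ka+\log\frac1\varepsilon\Big).$$
As $\varepsilon\downarrow0$ the right side tends to $-F(\Psi)$. This proves the claim.

**Conclusion.** Every $Q_\lambda$ is carried by the set on which $\nu$ and all $\xi_m$ have mass at most $a+1$. This set is a product of compact sets, so (B) applies. In particular $F$ has compact sublevel sets. It is finite at the point with $\nu_1=\xi_0=\mu$ and all other components zero, so it has a finite minimum.

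The bounds in (B) for the whole space give part 1, because $Q_\lambda(\mathcal A)=Z_\lambda$. Dividing $Q_\lambda$ by $Z_\lambda$ gives the LDP in part 2. For $\gamma=\beta=0$ we have $Z_\lambda=K^N$, so $\min I=-a\log K$. Finally, $F-\min F$ has a positive infimum on any closed set that contains no minimizer, since its sublevel sets are compact. This gives part 3. ∎

**Remark.** The erasure step takes the place of continuity of $C$, which fails even on sublevel sets of $C$. For example, let $K\ge2$ and $\eta(n)/n\to\infty$, and put $\theta=1/\eta(n)$ for large $n$. Consider the admissible point whose nonzero components are
$$\nu_1=(1-n\theta)\mu,\qquad\nu_2=n\theta\,\mu\otimes\mu/a,\qquad\xi_0=(1-\theta)\mu,\qquad\xi_n=\theta\mu .$$
As $n\to\infty$ it converges to a point where $C=a\eta(0)$, while its own value of $C$ tends to $a\eta(0)+a$.

## 6. The loads when congestion is not penalized

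This section is not needed for the theorem. With $q_x$ as in the proof of Lemma 1(a), put
$$z(x)=\langle q_x,e^{-\gamma f(\mu,\cdot)}\rangle,\qquad\nu^*=\frac{e^{-\gamma f(\mu,\cdot)}}{z\circ\pi}\,\nu^0 .$$
When $u=dM_\nu/d\mu$ exists, put $\xi^\nu_m=(e^{-u}u^m/m!)\,\mu$. For $\beta=0$, König and Tóbiás proved that $R$ converges to $\nu^*$, and conjectured that $P$ converges to $\xi^{\nu^*}$ [KT, §1.6].

**Corollary.** *If $\beta=0$, then $\Psi_\lambda\to(\nu^*,\xi^{\nu^*})$ in Gibbs probability, exponentially fast.*

*Proof.* By the proof of Proposition 3, $F(\Psi)=\infty$ unless $\Psi$ is admissible and $\mathcal H(M_\nu|\mu)<\infty$. For such $\Psi$, apply (4) with $v=d\nu^*/d\nu^0$ and with $v(x,m)=e^{1-u(x)}u(x)^m$. This gives
$$J(\nu)+\gamma S(\Psi)=\mathcal H(\nu|\nu^*)-\langle\mu,\log z\rangle,\qquad G(\xi,M_\nu)-\mathcal H(M_\nu|\mu)=\mathcal H(\xi|\xi^\nu).$$
By (7), $F(\Psi)$ equals $\mathcal H(\nu|\nu^*)+\mathcal H(\xi|\xi^\nu)$ plus a constant. Both entropies vanish exactly at $(\nu^*,\xi^{\nu^*})$. This point is admissible and $dM_{\nu^*}/d\mu$ is bounded, so it is the unique minimizer. Apply part 3 of the theorem. ∎
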